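\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence of stochastic integrals by Riemann sums]
{Convergence of stochastic integrals with weakly
converging integrands: a proof by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karlsen and Pang proved that
$\int_0^t V_n\dd W_n\weak\int_0^t V\dd W$ in $L^2(\Omega)$ when
the Wiener processes $W_n$ converge almost surely, and the
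integrands $V_n$ converge \textit{weakly} in
$L^p(\Omega\times[0,T])$, $p>2$, and obey a uniform mean $L^1$
time translation estimate. We give a short proof of this theorem
under the same hypotheses. Each integral is compared with a
Riemann sum whose coefficients are averages of the integrand over
the \textit{preceding} cell of the partition. The only stochastic
calculus required is the It\^o isometry. The non-reflexive and
strong variants of the theorem follow in a few lines.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the passage to the limit in an It\^o integral
when the integrand, the integrator and the filtration all vary.
For each $n$, a predictable process $V_n$ is integrated against a
Wiener process $W_n$. Given limits $V$ and $W$ of these processes,
one asks whether
\begin{equation}\label{eq:question}
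	\int_0^t V_n\dd W_n
	\xrightarrow{n\uparrow\infty}\int_0^t V\dd W.
\end{equation}
The question arises whenever a solution of a stochastic partial
differential equation (SPDE) is constructed by compactness.

The classical answers ask for strong convergence of the
integrands. Skorokhod \cite[Chapter 2, \S3]{Skorokhod} treated
integrands that converge in probability at each time, by comparing
the integrals with Riemann sums; see \cite{KurtzProtter} for
semimartingale integrators. The formulation most used for SPDEs is
due to Debussche, Glatt-Holtz and Temam \cite[Lemma 2.1]{DGT}, who
build on Bensoussan \cite{Bensoussan}. It assumes that, in
probability,
\begin{equation}\label{eq:strong-hyp}
	\text{(i)}\quad V_n\to V\ \text{ in } L^2_t,
	\qquad\quad
	\text{(ii)}\quad W_n\to W\ \text{ in } C_t,
\end{equation}
and yields \eqref{eq:question} in probability in $L^2_t$. This
conclusion is upgraded to $C_t$ in \cite{BMX}.

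Condition \eqref{eq:strong-hyp}-(i) can be out of reach. Take, for
example, solutions of
\[
	\mathrm{d}u_n+\operatorname{div}(b\,u_n)\dd t
	=f\dd t+\sigma(u_n)\dd W_n.
\]
The weak formulation contains the integrands
$V_n=\int\varphi\,\sigma(u_n)\dd x$, and an $L^p$ bound on $u_n$
gives only weak compactness of $V_n$ in $(\omega,t)$. Karlsen and
Pang \cite{KP} observed that such equations also provide the
estimate
\begin{equation}\label{eq:intro-translation}
	\sup_n\Ex\int_h^T\abs{V_n(s)-V_n(s-h)}\dd s
	\xrightarrow{h\downarrow0}0.
\end{equation}
Their main result \cite[Theorem 2.1]{KP} says that
\eqref{eq:intro-translation}, together with weak convergence in
$L^p_{\omega,t}$ for some $p>2$, gives \eqref{eq:question} weakly
in $L^2(\Omega)$. They apply it to stochastic transport equations
and conservation laws.

The proof in \cite{KP}, which is the only one we know of, adapts
the regularisation method of \cite{Bensoussan,DGT} (see also the
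earlier note \cite{KPnote}). The integrands are convolved with a
one-sided mollifier, the mollified integrals are integrated by
parts, and the difference is split into four terms. These are
handled using the adjoint mollifier, convolution inequalities and
a maximal inequality for $W_n$.

Our purpose is to show that none of this is needed. We return to
Riemann sums. Point values of $V_n$ cannot serve as coefficients,
since they are not stable under weak convergence. The average over
the current cell is stable, but it anticipates the noise. The
average over the preceding cell has neither defect, so we use
\begin{equation}\label{eq:intro-sum}
	\sum_j\bigg(\frac1h\int_{(j-1)h}^{jh}V_n(s)\dd s\bigg)
	\Big(W_n\big((j+1)h\big)-W_n(jh)\Big).
\end{equation}
By the It\^o isometry, the distance from \eqref{eq:intro-sum} to
the integral is bounded by a translation modulus of $V_n$. For
fixed $h$, each of the finitely many summands is a weakly
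convergent factor times a strongly convergent one. These two
observations make up the proof.

The averages in \eqref{eq:intro-sum} are not new. They are a
textbook device in the construction of the It\^o integral
\cite[Section 6.6]{Steele}. Under the name \emph{shifted Haar
projection} they are used for SPDEs with jump noise
\cite[Appendix B]{BHO}, \cite{HPK}. From \cite{KP} we retain the
plan of approximating uniformly in $n$, the pairing of weak with
strong convergence, and the interpolation between $L^1$ and $L^p$
in \eqref{eq:interpolation} below. What we add is the observation
that the sums \eqref{eq:intro-sum} make the rest of that argument
unnecessary. No result from these works is used in our proofs.

The note is organised as follows. Section \ref{sec:main} states
and proves the theorem of Karlsen and Pang. Section
\ref{sec:variants} derives the two variants given in
\cite[Section 3]{KP}.

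\section{Main convergence result}\label{sec:main}

Throughout, $T>0$ and a probability space
$(\Omega,\F,\mathbb{P})$ are fixed. The processes $W_n$, $n\in\N$,
and $W$ are $\R^k$-valued Wiener processes on this space with
respect to filtrations $\{\F^n_t\}_{t\in[0,T]}$ and
$\{\F_t\}_{t\in[0,T]}$. No relation between the filtrations is
assumed. We write $\norm{\cdot}_r$ for the norm of
$L^r(\Omega\times[0,T])$. The duality bracket acts on matrices
entry by entry.

\begin{theorem}[Weak $L^2(\Omega)$ convergence,
{\cite[Theorem 2.1]{KP}}]\label{thm:main}
Let $X$ be a real separable Hilbert space, $\beta\in X^*$ and
$p>2$. Let $V_n$ and $V$ be $X^{m\times k}$-valued processes,
predictable for $\{\F^n_t\}$ and $\{\F_t\}$ respectively. Assume
that
\begin{gather}
	V_n\weak V
	\quad\text{in $L^p(\Omega\times[0,T];X^{m\times k})$},
	\label{eq:hyp-V}\\
	W_n\to W
	\quad\text{in $C([0,T];\R^k)$, $\mathbb{P}$--a.s.},
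	\label{eq:hyp-W}
\end{gather}
and that $F_n:=\langle\beta,V_n\rangle$ satisfies
\begin{equation}\label{eq:hyp-translation}
	\sup_{n\in\N}\Ex\int_u^T\abs{F_n(s)-F_n(s-u)}\dd s
	\xrightarrow{u\downarrow0}0.
\end{equation}
Then, for every $t\in[0,T]$,
\[
	\int_0^t\langle\beta,V_n\rangle\dd W_n
	\weak\int_0^t\langle\beta,V\rangle\dd W
	\quad\text{in $L^2(\Omega;\R^m)$}.
\]
\end{theorem}

\begin{proof}
Each component of the integral is a finite sum of scalar
integrals, so we may take $m=k=1$ and $t>0$. Give the limit
objects the index $n=\infty$, with
$F_\infty=\langle\beta,V\rangle$, and extend every $F_n$ by zero
outside $[0,T]$. By \eqref{eq:hyp-V}, $F_n\weak F_\infty$ in
$L^p(\Omega\times[0,T])$, and hence
$K:=\sup_{n\le\infty}\norm{F_n}_p<\infty$.

For $N\in\N$, let $h=t/N$ and $t_j=jh$. For $n\le\infty$ and
$0\le j<N$, set
\begin{align*}
	A_{n,j}&=\frac1h\int_{t_{j-1}}^{t_j}F_n(s)\dd s,
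	&B_{n,j}&=W_n(t_{j+1})-W_n(t_j),\\
	S_n^h&=\sum_{j=0}^{N-1}A_{n,j}B_{n,j},
	&I_n&=\int_0^tF_n\dd W_n.
\end{align*}

\noindent\textit{1. The sums approximate the integrals uniformly
in $n$.}

Write $D_n^u=F_n-F_n(\cdot-u)$. We first check that
\begin{equation}\label{eq:L2-translation}
	\mu(h):=\sup_{n\le\infty}\ \sup_{0<u\le2h}\norm{D_n^u}_2
	\xrightarrow{h\downarrow0}0.
\end{equation}
For $n=\infty$, this is the continuity of translations in $L^2$.
For finite $n$, we have $\norm{D_n^u}_1\to0$ uniformly as
$u\downarrow0$. Indeed, $[u,T]$ is covered by
\eqref{eq:hyp-translation}, and $[0,u]$ contributes
$\Ex\int_0^u\abs{F_n}\dd s\le Ku^{1-1/p}$. Since
$\norm{D_n^u}_p\le2K$, H\"older's inequality gives
\begin{equation}\label{eq:interpolation}
	\norm{D_n^u}_2^2\le(2K)^{2-\theta}\norm{D_n^u}_1^{\theta},
	\qquad\theta=\frac{p-2}{p-1}>0,
\end{equation}
and \eqref{eq:L2-translation} follows.

The variable $A_{n,j}$ is square integrable and
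$\F^n_{t_j}$-measurable. Thus $S_n^h$ is the It\^o integral of the
step process equal to $A_{n,j}$ on $(t_j,t_{j+1}]$. For $s$ in
this cell, $[t_{j-1},t_j]\subset[s-2h,s]$, so Jensen's inequality
gives
\[
	\abs{F_n(s)-A_{n,j}}^2
	\le\frac1h\int_0^{2h}\abs{D_n^u(s)}^2\dd u.
\]
By the It\^o isometry, for all $n\le\infty$,
\begin{equation}\label{eq:error}
	\Ex\abs{I_n-S_n^h}^2
	\le\frac1h\int_0^{2h}\norm{D_n^u}_2^2\dd u
	\le2\mu(h)^2.
\end{equation}

\noindent\textit{2. The limit $n\uparrow\infty$.}

Fix $h$ and $Y\in L^\infty(\Omega)$. Averaging over a time
interval is a bounded linear map from $L^p(\Omega\times[0,T])$ to
$L^2(\Omega)$, so $A_{n,j}\weak A_{\infty,j}$ weakly in
$L^2(\Omega)$. By \eqref{eq:hyp-W},
$B_{n,j}\to B_{\infty,j}$ a.s., and also strongly in $L^2(\Omega)$
because $\Ex B_{n,j}^4=3h^2$ for all $n$. Therefore
\[
	\Ex\big[YS_n^h\big]
	=\sum_{j=0}^{N-1}\Ex\big[A_{n,j}\,(YB_{n,j})\big]
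	\xrightarrow{n\uparrow\infty}\Ex\big[YS_\infty^h\big].
\]
Together with \eqref{eq:error}, this gives
\[
	\limsup_{n\uparrow\infty}
	\big|\Ex\big[Y(I_n-I_\infty)\big]\big|
	\le2\sqrt2\,\mu(h)\norm{Y}_{L^2(\Omega)},
\]
and the right-hand side tends to zero as $N\uparrow\infty$.
Finally, $\Ex I_n^2\le\norm{F_n}_2^2$ is bounded and
$L^\infty(\Omega)$ is dense in $L^2(\Omega)$. Hence
$I_n\weak I_\infty$ in $L^2(\Omega)$.
\end{proof}

\begin{remark}\label{rem:hypotheses}
The proof uses less than the theorem assumes.
\begin{itemize}
\item[(i)] In place of \eqref{eq:hyp-W}, it suffices that
$W_n(s)\to W(s)$ in probability for each $s$.
\item[(ii)] The conditions $p>2$ and \eqref{eq:hyp-translation}
serve only to obtain \eqref{eq:L2-translation}. The conclusion
therefore holds whenever $F_n\weak F_\infty$ in
$L^2(\Omega\times[0,T])$ and \eqref{eq:L2-translation} is
satisfied.
\end{itemize}
The examples in \cite[Remark 2.2]{KP} show that neither
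\eqref{eq:hyp-translation} nor $p>2$ can simply be dropped. Their
integrands are $\sqrt2\sin(2\pi ns)$ and
$\sqrt n\,\mathbf{1}_{(0,1/n]}(s)$ on $[0,1]$. Both violate
\eqref{eq:L2-translation}, along $u=1/(2n)$ and $u=1/n$
respectively.
\end{remark}

\section{A non-reflexive space and strong convergence}
\label{sec:variants}

We first take $X=L^1(\T^d)$. The following statement contains
\cite[Theorem 3.1]{KP}, where $\beta\in H^q(\T^d)$ with $q>d/2$.

\begin{theorem}[Weak $L^2(\Omega)$ convergence, $X=L^1(\T^d)$]
\label{thm:L1}
Let $p>2$, $r\ge1$ and $\beta\in L^\infty(\T^d)$. Let $V_n$ and
$V$ be $L^1(\T^d;\R^{m\times k})$-valued processes, predictable
for $\{\F^n_t\}$ and $\{\F_t\}$ respectively, such that
\begin{gather*}
	V_n\weak V\quad
	\text{in $L^r(\Omega\times[0,T]\times\T^d;\R^{m\times k})$},
	\\
	\sup_n\Ex\int_0^T\norm{V_n(s)}_{L^1(\T^d)}^p\dd s<\infty.
\end{gather*}
Put $F_n=\int_{\T^d}\beta V_n\dd x$ and
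$F=\int_{\T^d}\beta V\dd x$. If \eqref{eq:hyp-W} and
\eqref{eq:hyp-translation} hold, then
$\int_0^tF_n\dd W_n\weak\int_0^tF\dd W$ in $L^2(\Omega;\R^m)$ for
every $t\in[0,T]$.
\end{theorem}

\begin{proof}
Since $\beta$ is bounded, $F_n$ is bounded in
$L^p(\Omega\times[0,T])$ and converges weakly to $F$ in
$L^1(\Omega\times[0,T])$. By reflexivity of $L^p$ and uniqueness
of weak limits, $F_n\weak F$ in $L^p(\Omega\times[0,T])$. Now
apply Theorem \ref{thm:main} with $X=\R$.
\end{proof}

If the weak convergence in time holds almost surely, the sums
converge almost surely, and the conclusion improves. The next
theorem, applied to the pairings of $V_n$ and $V$ with $\beta$,
gives both assertions of \cite[Remark 3.3]{KP}.

\begin{theorem}[Strong $L^2(\Omega)$ convergence]
\label{thm:strong}
Let $F_n$ and $F$ be $\R^{m\times k}$-valued processes,
predictable for $\{\F^n_t\}$ and $\{\F_t\}$ respectively. Suppose
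that $\sup_n\norm{F_n}_p<\infty$ for some $p>2$, and that
\[
	F_n\weak F
	\quad\text{in $L^1([0,T];\R^{m\times k})$, $\mathbb{P}$--a.s.}
\]
If \eqref{eq:hyp-W} and \eqref{eq:hyp-translation} hold, then
$\int_0^tF_n\dd W_n\to\int_0^tF\dd W$ strongly in
$L^2(\Omega;\R^m)$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
Take $m=k=1$ and $F_\infty=F$, and keep the notation of Section
\ref{sec:main}. Testing against bounded functions of time shows
that $\norm{F}_{L^p(0,T)}\le\liminf_n\norm{F_n}_{L^p(0,T)}$ a.s.,
so $\norm{F}_p<\infty$ by Fatou's lemma. Step 1 of the proof of
Theorem \ref{thm:main} used only $K<\infty$ and
\eqref{eq:hyp-translation}. Hence \eqref{eq:L2-translation} and
\eqref{eq:error} remain valid.

Fix $h$. Both $A_{n,j}$ and $B_{n,j}$ now converge a.s., and so
$S_n^h\to S_\infty^h$ a.s. The variables $A_{n,j}$ are bounded in
$L^p(\Omega)$, and the $B_{n,j}$ are centred Gaussian with
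variance $h$. By H\"older's inequality, $S_n^h$ is bounded in
$L^q(\Omega)$ for $2<q<p$, so the convergence also holds in
$L^2(\Omega)$. By \eqref{eq:error},
\[
	\limsup_{n\uparrow\infty}\norm{I_n-I_\infty}_{L^2(\Omega)}
	\le2\sqrt2\,\mu(h),
\]
and we conclude by letting $N\uparrow\infty$.
\end{proof}

\end{document}
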